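\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}
\def\dBL{d_{\mathrm{BL}}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Particle systems on scale-free graphs]{Random mean field limits for interacting particle systems on scale-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

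\begin{document}

\begin{abstract}
We identify the large population limit of cooperative diffusions on sparse power law graphs whose degrees have infinite variance. The limiting graphon $(xy)^{-a}$, $1/2<a<1$, is not square integrable. For generic initial laws we prove propagation of chaos. When the particles start in a balanced equilibrium, however, the graphon SDE has a continuum of solutions, and we describe all of them. The particle system chooses among them according to the sparsity parameter $\beta_N$, which the graphon does not record. If the typical degree exceeds a power of $\log N$, the system leaves the equilibrium at an explicit time proportional to $\lim\beta_N^{1-1/(2a)}\log N$. For symmetric coefficients it then follows one of two solutions, chosen by a fair coin. The mean field limit is thus random, although the coefficients are smooth and there is no common noise. For bounded symmetric interactions and $a<2/3$, it becomes deterministic again when the degree diverges slowly enough.
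\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $W^1,\dots,W^N$ be independent real Brownian motions, and let $(\zeta_{ij})$ be the adjacency matrix of a simple random graph $\cG_N$ on $N$ vertices. We study the particle system
\begin{equation}\label{eq:system}
X^i_t=\xi^i+\int_0^t b(X^i_s,H^i_s)\,ds+W^i_t,\qquad
H^i_t=\int_\R\phi\,dm^i_t,\qquad
m^i_t=\frac1N\sum_{j=1}^N\frac{\zeta_{ij}}{\beta_N}\,\delta_{X^j_t}.
\end{equation}
The parameter $\beta_N$ measures sparsity: a typical vertex has degree of order $N\beta_N$. Our question is what \eqref{eq:system} converges to when $\cG_N$ is scale-free.

Crucianelli and Tangpi \cite{CT} developed a limit theory for such systems, with general Lipschitz coefficients, when $\cG_N$ converges to an unbounded graphon $g$ in the sense of \cite{BCCZ}. Their leading example is the power law graph, for which
\[
g(x,y)=(xy)^{-a},\qquad x,y\in I:=(0,1].
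\]
The candidate limit of \eqref{eq:system} is the graphon SDE
\begin{equation}\label{eq:graphon}
dX^x_t=b\Big(X^x_t,\int_I g(x,y)\,\E[\phi(X^y_t)]\,dy\Big)dt+dW^x_t,\qquad x\in I.
\end{equation}
Their well-posedness theorem needs $g\in L^2$, that is $a<1/2$, and their convergence theorems for unbounded graphons need $g\in L^4$. The degree distribution has exponent $1+1/a$. Hence the exponents between $2$ and $3$, which are the ones usually meant by ``scale-free'', correspond to $1/2<a<1$ and are not covered.

We determine the limit in this range for cooperative systems. It can be random, and it is not a function of the graphon. Graph sequences with the same graphon can have different mean field limits, and the transition between them takes place at the explicit sparsity $\beta_N\asymp(\log N)^{-2a/(2a-1)}$.

\subsection{Probabilistic setting and the graphon SDE}

Throughout the paper
\[
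\tfrac12<a<1,\qquad \alpha=\tfrac1a\in(1,2),\qquad \kappa=1-\tfrac\alpha2,\qquad D(x)=x^{-a},\qquad D_i=D(i/N).
\]
The graph, the initial positions and the Brownian motions are independent of each other.

\begin{condition}\label{c:graph}
We have $\beta_N\to0$ and $N\beta_N\to\infty$. The edges $\{i,j\}$, $i\ne j$, are present independently with probability $f(\beta_ND_iD_j)$. Here $f:[0,\infty)\to[0,1]$ is nondecreasing and $1$-Lipschitz, and $s-s^2\le f(s)\le s$.
\end{condition}

The choice $f(s)=s\wedge1$ gives the $W$-random graph of \cite{BCCZ,CT}, and with $\beta_N=N^{-\nu}$, $0<\nu<1$, it gives their power law graph. The choices $1-e^{-s}$ and $s/(1+s)$ give the Norros--Reittu graph and the generalized random graph \cite{vdH}. All of them converge to $g$ in the cut norm after division by $\beta_N$; see Lemma \ref{l:graph}.

\begin{condition}\label{c:coef}
\begin{enumerate}
\item The function $b=b(u,h)$ is $C^2$ with bounded first and second derivatives, and $\partial_hb>0$.
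\item The function $\phi$ is $C^3$, $|\phi|\le1$ and $\phi'>0$. The functions $(1+|u|)\phi'$, $(1+|u|)\phi''$ and $\phi'''$ are bounded.
\item The $\xi^i$ are i.i.d.\ with a law $\gamma$ that has a finite first moment.
\end{enumerate}
\end{condition}

The two positivity assumptions make the system cooperative. Examples are the neural rate models $b(u,h)=-u+h$ and $b(u,h)=-u+\tanh h$ with $\phi=\tanh$. Condition \ref{c:coef} implies the Lipschitz and growth assumptions of \cite{CT}.

Since $g(x,y)=D(x)D(y)$, equation \eqref{eq:graphon} is an equation for a single real function. Fix $T>0$ and let $\cC=C([0,T];\R)$. Let $\xi\sim\gamma$ be independent of a Brownian motion $W$. For $z\in\cC$ and $x\in I$ define
\begin{equation}\label{eq:T}
X^{x,z}_t=\xi+\int_0^tb\big(X^{x,z}_s,D(x)z_s\big)ds+W_t,\qquad
(\cT z)_t=\int_ID(x)\,\E[\phi(X^{x,z}_t)]\,dx.
\end{equation}

\begin{definition}
A \emph{solution} of the graphon SDE is a function $z\in\cC$ with $z=\cT z$. For $z\in\cC$, we denote by $\mu[z]$ the law of $(U,X^{U,z})$ on $[0,1]\times\cC$, where $U$ is uniform on $I$ and independent of $(\xi,W)$.
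\end{definition}

Every measurable family of laws solving \eqref{eq:graphon} arises in this way, because $\int_I D(y)\E[\phi(X^y_t)]dy$ is continuous in $t$ by dominated convergence. The corresponding objects for the particle system are
\[
z^N_t=\frac1N\sum_{i=1}^ND_i\,\phi(X^i_t),\qquad \mu^N=\frac1N\sum_{i=1}^N\delta_{(i/N,X^i)}.
\]

Let $Y=X^{x,0}$ be the uncoupled diffusion. Our main results concern particles that start in its equilibrium, with no initial bias.

\begin{condition}\label{c:bal}
The law $\gamma$ is invariant for $dY_t=b(Y_t,0)dt+dW_t$, and $\int\phi\,d\gamma=0$.
\end{condition}

We call the data \emph{symmetric} if moreover $b(-u,-h)=-b(u,h)$, $\phi$ is odd and $\gamma$ is symmetric. Both examples above are symmetric with $\gamma=\mathcal N(0,1/2)$.

\subsection{Main results of the paper}

\subsubsection{Solutions of the graphon SDE}
Under Condition \ref{c:bal}, $z\equiv0$ is a stationary solution. It is not the only solution.

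\begin{theorem}\label{t:class}
Assume Conditions \ref{c:coef} and \ref{c:bal}. There is exactly one solution $z^+$ with $z^+_t>0$ for all $t>0$, and exactly one solution $z^-$ with $z^-_t<0$ for all $t>0$. For every $T$, the solutions on $[0,T]$ are precisely the functions
\[
z^{\pm,s}_t:=z^\pm_{(t-s)\vee0},\qquad s\in[0,\infty].
\]
For symmetric data, $z^-=-z^+$.
\end{theorem}

The first example shows the mechanism. There $X^{x,z}=Y+D(x)V$ with $V'=z-V$. The graphon SDE becomes $V'=F(V)-V$, $V_0=0$, where $F(v)=\int_ID(x)\E[\tanh(\xi+D(x)v)]dx$. Since $|F(v)|\asymp|v|^{\alpha-1}$ near $0$, this is an equation of Peano type.

\subsubsection{The limit of the particle system}
Define
\[
c_0=\int_\R\phi'(u)\,\partial_hb(u,0)\,\gamma(du),\qquad
\Lambda=\alpha\int_0^\infty f(s)\,s^{-1-\alpha/2}\,ds .
\]
Both constants are positive and finite. The following theorem is the main result of the paper.

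\begin{theorem}\label{t:main}
There is a constant $M$, depending only on $a$, with the following property. Assume Conditions \ref{c:graph}, \ref{c:coef} and \ref{c:bal}, and suppose that
\[
N\beta_N\ge(\log N)^M\qquad\text{and}\qquad \beta_N^{\kappa}\log N\longrightarrow\ell\in[0,\infty].
\]
Put $t_*=\ell/(2c_0\Lambda)$. Then, for every $T$,
\begin{equation}\label{eq:main}
\min\Big\{\dBL\big(\mu^N,\mu[z^{+,t_*}]\big),\ \dBL\big(\mu^N,\mu[z^{-,t_*}]\big)\Big\}\longrightarrow0\quad\text{in probability}.
\end{equation}
If the data are symmetric, then $\mu^N$ converges in law to $\mu[\varsigma\,z^{+,t_*}]$, where $\P(\varsigma=1)=\P(\varsigma=-1)=1/2$. The conditional law of $\mu^N$ given $\cG_N$ converges in probability to the same limit.
\end{theorem}

The last sentence says that the sign comes from the initial positions and the Brownian motions, not from the graph. The next statement follows at once by passing to subsequences, since different values of $t_*$ give different limits for large $T$.

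\begin{corollary}\label{c:main}
Assume Conditions \ref{c:graph}, \ref{c:coef} and \ref{c:bal} with symmetric data, and let $N\beta_N\ge(\log N)^M$.
\begin{enumerate}
\item The measure $\mu^N$ converges in law for every $T$ if and only if $\beta_N^\kappa\log N$ converges in $[0,\infty]$.
\item It has a deterministic limit for every $T$ if and only if $\beta_N(\log N)^{2a/(2a-1)}\to\infty$.
\item If $\beta_N=N^{-\nu}$ with $0<\nu<1$, the limit is $\mu[\varsigma z^+]$. In particular, on the power law graph of \cite{CT} the limit is random on every time interval.
\item Every solution of the graphon SDE has positive probability under the limit, for a suitable choice of $(\beta_N)$.
\end{enumerate}
\end{corollary}

Even the graphon and the sparsity together do not determine the limit. Indeed $\Lambda=2/\kappa$ for $f(s)=s\wedge1$, while $\Lambda=2\Gamma(\kappa)<2/\kappa$ for $f(s)=1-e^{-s}$.

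One might expect the lower bound on the degree in Theorem \ref{t:main} to be replaceable by $N\beta_N\to\infty$, which is the sharp condition for bounded graphons. This is false.

\begin{theorem}\label{t:slow}
Assume Conditions \ref{c:graph}, \ref{c:coef} and \ref{c:bal} with symmetric data. Suppose that $a<2/3$ and that $b(u,h)-b(u,0)$ is bounded. For every $T$ there is a sequence $d^*_N\to\infty$, not depending on $(\beta_N)$, such that $\mu^N\to\mu[0]$ in probability whenever $N\beta_N\le d_N^*$.
\end{theorem}

For these models the dependence on sparsity is therefore not monotone. The limit is deterministic on nearly dense graphs, random on a wide range of sparser graphs, and deterministic again on the sparsest ones.

Finally, initial laws that lead to several solutions are exceptional. The following result needs neither Condition \ref{c:bal} nor a rate for the degree.

\begin{theorem}\label{t:generic}
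Assume Conditions \ref{c:graph} and \ref{c:coef}, and let $\gamma_u$ be the translate of $\gamma$ by $u\in\R$. For all $u$ outside a countable set, the graphon SDE with initial law $\gamma_u$ has a unique solution $z$, and the particle system with initial law $\gamma_u$ satisfies $\mu^N\to\mu[z]$ in probability.
\end{theorem}

\begin{remark}
We do not determine the limit for degrees between $d_N^*$ and $(\log N)^M$, and we do not know whether $a<2/3$ is needed in Theorem \ref{t:slow}. For non-symmetric data we do not compute the probabilities of the two branches in \eqref{eq:main}. The proofs use cooperativity and do not cover the Kuramoto model.
\end{remark}

\subsection{Literature review}

Deterministic graphon limits for interacting diffusions were obtained in \cite{BCW,CDP,OR} for bounded graphons, and in \cite{CT,KM,Lucon,Medvedev} for unbounded ones. General interaction matrices are treated in \cite{JPS,LYZ,SY,Zhou}. These works bound the row sums, normalize by the degree, or assume at least square integrability, so they do not apply to \eqref{eq:system} with $a>1/2$. For bounded average degree, the limit is described by local weak convergence \cite{LRW1,LRW2}. We know of no earlier identification of the limit of \eqref{eq:system} when the degrees have infinite variance.

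That this regime is special is well known in other settings. Heterogeneous mean field calculations predict instantaneous epidemic outbreaks \cite{BBPV}, passage times stay bounded as $N\to\infty$ \cite{BHH}, and the Ising model has no finite critical temperature \cite{DGH}.

The selection of the extremal solutions of a Peano equation by a small noise goes back to Bafico and Baldi \cite{BB}. Random limits of this kind are called spontaneous stochasticity in the physics literature \cite{EB}, and they occur in mean field games with several equilibria \cite{CDFP,DF}. In our setting the singularity is created by the graph. The escape of a particle system from an unstable equilibrium after a time of order $\log N$ is classical \cite{CPPV}. Here the rate of instability diverges, and brings this time down to order one or less.

We borrow several techniques. Anti-concentration by a perturbation that is small in total variation is in the spirit of Chatterjee \cite{Chatterjee}. The logarithmic functional in Lemma \ref{l:gap} comes from the variational formula of Donsker and Varadhan \cite{DV}. The uniqueness of $z^\pm$ is proved by the sliding method \cite{BN}. The recursion in Section \ref{s:slow} is a form of the dynamic cavity method \cite{KaMo,LRW2}.

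\subsection{Outline of the rest of the paper}

Section \ref{s:sde} proves Theorem \ref{t:class}. Its main estimate shows that an approximate solution which has reached a level above its error must keep growing. In Section \ref{s:reduction} we show that $z^N$ is such an approximate solution, and we prove Theorem \ref{t:generic}.

The error in this approximation is much larger than the fluctuations of size $N^{-1/2}$ that start the escape, so a separate argument is needed to reach that level. In Section \ref{s:coupling} we couple several copies of the system whose laws are almost equal, and we show that at most one copy can stay near the equilibrium. Section \ref{s:linear} computes the exact escape time, and Section \ref{s:proof} completes the proof of Theorem \ref{t:main}. Section \ref{s:slow} proves Theorem \ref{t:slow}.

\subsection{Frequently used notation}

We write $\|\cdot\|$ for the uniform norm on $\cC$ and $\dBL$ for the bounded Lipschitz distance. For $y\in\R^N$ we put $\av y=\frac1N\sum_iy_i$, and products of vectors are taken coordinatewise. We abbreviate $\beta=\beta_N$ and set
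\[
w_{ij}=\frac{\zeta_{ij}}{N\beta},\qquad \bar D=\int_ID=\frac1{1-a},\qquad \tilde b(u,h)=b(u,h)-b(u,0).
\]
The constant $L$ bounds $|\partial_ub|$ and $\partial_hb$. The generator of $Y$ is $\cA$, and $Y^i$ is the uncoupled diffusion driven by $(\xi^i,W^i)$. We fix $B$ with $\P(\|Y\|\le B)>1/2$. Positive constants $c,C$ depend only on $a,f,b,\phi,\gamma,T$ and may change from line to line. ``With high probability'' (w.h.p.) means with probability tending to one as $N\to\infty$.

\section{Existence and classification of solutions of the graphon SDE}\label{s:sde}

\subsection{Preliminary estimates}

Let $X$ and $X'$ be driven by the same Brownian path, with drifts $b(X,H)$ and $b(X',H')+\theta$. Here $H,H'$ are bounded functions of time and $\theta$ is a constant. Let $p_t$ and $q_t$ be the means of $\partial_ub$ and $\partial_hb$ on the segment from $(X_t,H_t)$ to $(X'_t,H'_t)$. Then $|p|\le L$, $0<q\le L$, and
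\begin{equation}\label{eq:duhamel}
X'_t-X_t=e^{\int_0^tp}(X'_0-X_0)+\int_0^te^{\int_s^tp}\big(\theta+q_s(H'_s-H_s)\big)ds.
\end{equation}
In particular, if $X_0=X_0'$, then
\begin{equation}\label{eq:lip}
\sup_{s\le t}|X'_s-X_s|\le C\Big(|\theta|+\int_0^t|H'_s-H_s|ds\Big).
\end{equation}
Since $D$ is decreasing, every measurable $v:I\to[0,1]$ and every $y\in[0,1]^N$ satisfy
\begin{equation}\label{eq:rearr}
\int_IDv\le\bar D\Big(\int_Iv\Big)^{1-a},\qquad \av{Dy}\le\bar D\,\av y^{1-a}.
\end{equation}

\begin{lemma}\label{l:T}
Assume Condition \ref{c:coef}. For $z,z'\in\cC$ we have $\|\cT z\|\le\bar D$ and
\[
\|\cT z-\cT z'\|\le C\|z-z'\|^{1-a},\qquad \dBL(\mu[z],\mu[z'])\le C\|z-z'\|.
\]
If $\|z\|\le\bar D+1$, then $|(\cT z)_t-(\cT z)_s|\le C|t-s|^{(1-a)/2}$. For every constant $e\in[0,1]$, the equation $z=\cT z+e$ has a solution.
\end{lemma}

\begin{proof}
By \eqref{eq:lip}, $\int_I\E\|X^{x,z}-X^{x,z'}\|dx\le C\|z-z'\|$. If $\|z\|\le\bar D+1$, then $\E\|X^{x,z}\|\le CD(x)$, and hence $\int_I\E|X^{x,z}_t-X^{x,z}_s|dx\le C|t-s|^{1/2}$. The estimates follow from these bounds and \eqref{eq:rearr}. The last claim follows from Schauder's theorem on the ball of radius $\bar D+1$.
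\end{proof}

In the next lemma the initial position in \eqref{eq:T} may depend measurably on the label.

\begin{lemma}\label{l:compare}
Assume Condition \ref{c:coef}. Let $z$ and $z'$ be solutions with initial positions $\xi^x\le\xi'^x$, $x\in I$. If $z_0<z'_0$, then $z_t<z'_t$ for all $t$.
\end{lemma}

\begin{proof}
Suppose that $t>0$ is the first time at which $z_t=z'_t$. By \eqref{eq:duhamel}, $X^{x,z}_t<X^{x,z'}_t$ for every $x$. Since $\phi$ is strictly increasing, this gives $z_t<z'_t$, a contradiction.
\end{proof}

\subsection{Escape from the equilibrium}

We write $\operatorname{osc}(y)=\max y-\min y$ for $y\in\cC$.

\begin{lemma}\label{l:escape}
Assume Conditions \ref{c:coef} and \ref{c:bal}. There are $r_0,\delta_0,C_0>0$ with the following property. Let $z\in\cC$, $t_1\ge0$ and $0<r<r'\le r_0$ satisfy $t_1+C_0(r')^{2-\alpha}\le T$ and
\begin{equation}\label{eq:hyp}
|z_{t_1}|=r,\qquad\int_0^{t_1}|z_s|ds\le\delta_0r,\qquad\operatorname{osc}(z-\cT z)\le r/4 .
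\end{equation}
Then $z$ reaches the level $r'\operatorname{sign}(z_{t_1})$ during $[t_1,t_1+C_0(r')^{2-\alpha}]$, and it does not vanish between $t_1$ and that time.
\end{lemma}

\begin{proof}
Both conditions are preserved when the state space is reflected, so we may assume $z_{t_1}=r$. Take $\delta_0,r_0\le1/2$ and put $A_t=\int_0^t|z_s|ds$. Consider a time $t$ at which
\begin{equation}\label{eq:zone}
r/2\le z_t\le2r,\qquad A_t\le2\delta_0r .
\end{equation}
The function $\cA\phi$ is bounded and Lipschitz, and $\E[\cA\phi(Y_t)]=0$ by stationarity. By It\^o's formula,
\begin{equation}\label{eq:ito}
\frac d{dt}\E[\phi(X^{x,z}_t)]=\E\big[\phi'(X^{x,z}_t)\,\tilde b(X^{x,z}_t,D(x)z_t)\big]+\E\big[\cA\phi(X^{x,z}_t)-\cA\phi(Y_t)\big].
\end{equation}

The first term on the right is nonnegative for every $x$. If $r^\alpha\le x\le(2r)^\alpha$, then $D(x)z_t\in[1/4,2]$, and $|X^{x,z}_t-Y_t|\le CD(x)A_t\le C$ by \eqref{eq:lip}. For these labels, restricting to the event $\|Y\|\le B$ shows that the first term is at least a constant $c$ that does not depend on $\delta_0$. The integral of $D$ over these labels is at least $r^{\alpha-1}/2$.

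The second term is at most $C\min(1,D(x)A_t)$ in absolute value. Splitting the integral at $x=A^\alpha$ gives $\int_ID\min(1,DA)\le CA^{\alpha-1}$ for $A\le1$.

Hence the integral of \eqref{eq:ito} against $D(x)dx$ is at least $cr^{\alpha-1}-C(2\delta_0r)^{\alpha-1}$. Fix $\delta_0$ so small that this is at least $c_1r^{\alpha-1}$ for some $c_1>0$. By Tonelli's theorem, $\cT z$ then increases at rate at least $c_1r^{\alpha-1}$ on any time interval on which \eqref{eq:zone} holds.

Next fix $r_0$ with $4r_0^{2-\alpha}\le c_1\delta_0$. Let $t_1\le t\le t_1+2r^{2-\alpha}/c_1$, and suppose that $z$ stays in $[r/2,2r]$ on $[t_1,t]$. Then $A_t\le\delta_0r+4r^{3-\alpha}/c_1\le2\delta_0r$, so \eqref{eq:zone} holds on $[t_1,t]$. Therefore
\[
z_t\ge\tfrac34r+c_1r^{\alpha-1}(t-t_1).
\]
It follows that $z$ reaches $2r$ before $r/2$, within time $2r^{2-\alpha}/c_1$. At that moment \eqref{eq:hyp} holds with $2r$ in place of $r$. We repeat the argument for all levels $2^jr<r'$ and sum the geometric series of times.
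\end{proof}

\subsection{Proof of Theorem \ref{t:class}}

Every solution has $z_0=0$. Suppose that $z$ vanishes on $[0,s]$. Then $X^{x,z}_s=Y_s\sim\gamma$, so $z$ is a solution if and only if $z_{s+\cdot}$ is one. It therefore suffices to classify, on an arbitrary interval $[0,T]$, the solutions that do not vanish identically near $0$.

\emph{Step 1: constant sign.} Let $z$ be such a solution, and let $\tau_r$ be the first time at which $|z|=r$. Then $\tau_r\downarrow0$ as $r\downarrow0$, so $\int_0^{\tau_r}|z|\le\delta_0r$ for small $r$. Fix a small $r'$. By Lemma \ref{l:escape}, $z$ does not vanish on $[\tau_r,\tau_{r'}]$. Letting $r\to0$, we see that $z$ has a strict constant sign on $(0,\tau_{r'}]$.

If $z>0$ on $(0,t)$, then $X^{x,z}_t>Y_t$ for all $x$ by \eqref{eq:duhamel}, and so $z_t>0$. The same holds with the opposite sign. Thus $z$ keeps its sign on $(0,T]$.

\emph{Step 2: uniqueness.} Let $z$ and $z'$ be solutions that are positive on $(0,T]$, and let $0<s<T$. The function $z'_{s+\cdot}$ is a solution with initial positions $X^{x,z'}_s\ge Y_s$, and it starts from $z'_s>0$. Since $Y_s\sim\gamma$, Lemma \ref{l:compare} gives $z_t<z'_{t+s}$ for $t\le T-s$. Letting $s\to0$ yields $z\le z'$, and exchanging the roles yields $z=z'$.

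\emph{Step 3: existence.} For small $e>0$ let $z^e=\cT z^e+e$, as in Lemma \ref{l:T}. Then $z^e_0=e$. We apply Lemma \ref{l:escape} with $t_1=0$ and $r=e$. For each small fixed $r'>e$, the function $z^e$ reaches $r'$ by time $C_0(r')^{2-\alpha}$. The family $(z^e)$ is equicontinuous, and any limit point as $e\to0$ is a solution with the same property. By Step 1 it is positive on $(0,T]$.

By uniqueness, the solutions for different $T$ are consistent and define $z^+$. Reflection gives $z^-$, and it gives $z^-=-z^+$ for symmetric data. \qed

\section{Convergence of the particle system and related results}

\subsection{Reduction to the graphon SDE}\label{s:reduction}

In this subsection we assume only Conditions \ref{c:graph} and \ref{c:coef}. Put
\[
\rho_N=\beta+\frac1{N\beta},\qquad \eta_N=\max_{y\in[-1,1]^N}\big\langle\,|wy-D\av{Dy}|\,\big\rangle .
\]
Note that $\rho_N\to0$ and $\rho_N\ge N^{-1/2}$. Taking $y=\phi(X_t)$ gives
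\begin{equation}\label{eq:field}
\av{|H_t-Dz^N_t|}\le\eta_N\qquad\text{for all }t .
\end{equation}

\begin{lemma}\label{l:graph}
W.h.p.\ $\eta_N\le C\rho_N^{(1-a)/2}$.
\end{lemma}

\begin{proof}
For $y,y'\in\{-1,1\}^N$ consider the sum $\sum_{i<j}(\zeta_{ij}-\E\zeta_{ij})(y'_iy_j+y'_jy_i)$. Its terms are independent and bounded by $2$, and its variance is at most $2\bar D^2N^2\beta$. By Bernstein's inequality, it exceeds $AN\sqrt{N\beta}$ with probability at most $\exp(-A^2N/(4\bar D^2+2A))$. For a large constant $A$ we can take a union bound over the $4^N$ pairs $(y,y')$. So w.h.p.\ $w-\E w$ contributes at most $A(N\beta)^{-1/2}$ to $\eta_N$.

Now let $\delta=(1-a)/2$. Then $0\le s-f(s)\le s^{1+\delta}$ and $D^{1+\delta}$ is integrable. Hence
\[
\frac1N\sum_{i,j}\Big|\E w_{ij}-\frac{D_iD_j}N\Big|\le\beta^\delta\av{D^{1+\delta}}^2+\frac{\av{D^2}}N\le C\beta^\delta+CN^{2a-2}. \qedhere
\]
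\end{proof}

\begin{proposition}\label{p:approx}
There are a compact set $\cK\subset\cC$ and an exponent $\chi\in(0,1)$, the latter depending only on $a$, such that, with $\eps_N:=\rho_N^\chi$, w.h.p.
\[
z^N\in\cK,\qquad\eta_N\le\eps_N,\qquad\|z^N-\cT z^N\|\le\eps_N .
\]
Moreover $\dBL(\mu^N,\mu[z^N])\to0$ in probability. In particular, $(z^N,\mu^N)$ is tight, and each limit in law has the form $(z,\mu[z])$, where $z$ is almost surely a solution of the graphon SDE.
\end{proposition}

\begin{proof}
\emph{Step 1: compactness.} W.h.p.\ $\sup_t\av{|H_t|}\le C$, by \eqref{eq:field} and Lemma \ref{l:graph}. By the law of large numbers, the averages over $i$ of $|\xi^i|$ and of the $\frac14$-H\"older norms of the $W^i$ are w.h.p.\ at most $C$. Gronwall's inequality then gives $\av{\|X\|}\le C$, and hence $\av{|X_t-X_s|}\le C|t-s|^{1/4}$. By \eqref{eq:rearr}, $z^N$ lies w.h.p.\ in
\[
\cK=\big\{z:\ \|z\|\le\bar D,\ |z_t-z_s|\le C|t-s|^{(1-a)/4}\big\}.
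\]
Let $n_0=1+4/(1-a)$. Discretizing time and values shows that, for small $\delta$, the set $\cK$ has a $\delta$-net $\cK_\delta$ with at most $\exp(\delta^{-n_0})$ elements.

\emph{Step 2: the approximate equation.} For $\hat z\in\cK_\delta$ let $\hat X^i$ be the solution with field $D_i\hat z$ and data $(\xi^i,W^i)$. These processes are independent. Take $\delta=\rho_N^{(1-a)/(n_0+3)}$, so that $\delta^{-n_0-3}\le N^{2-2a}$. Since $\av{D^2}/N\le CN^{2a-2}$, Hoeffding's inequality gives
\[
\P\big(|\av{D(\phi(\hat X_t)-\E\phi(\hat X_t))}|>\delta\big)\le2e^{-c\delta^2N^{2-2a}}\le2e^{-c\delta^{-n_0-1}}.
\]
So w.h.p.\ the deviation is at most $\delta$ for all $\hat z\in\cK_\delta$ and all $t\in\delta\mathbb Z\cap[0,T]$.

The step function $D^N(x)=D(\lceil Nx\rceil/N)$ satisfies $\int_I|D-D^N|\le\bar DN^{a-1}$. By \eqref{eq:lip} and \eqref{eq:rearr},
\[
|\av{D\,\E\phi(\hat X_t)}-(\cT\hat z)_t|\le CN^{-(1-a)^2}.
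\]
Now choose $\hat z\in\cK_\delta$ within distance $\delta$ of $z^N$. By \eqref{eq:lip} and \eqref{eq:field},
\begin{equation}\label{eq:close}
\av{\|X-\hat X\|}\le C(\eta_N+\delta),
\end{equation}
and so $|z^N_t-\av{D\phi(\hat X_t)}|\le C(\eta_N+\delta)^{1-a}$ by \eqref{eq:rearr}. These three bounds compare $z^N$ with $\cT\hat z$ at the grid times. The H\"older estimates of Step 1 and Lemma \ref{l:T} extend the comparison to all times and replace $\cT\hat z$ by $\cT z^N$. Each error term, and $\eta_N$ itself, is at most $C\rho_N^{2\chi}$ for some $\chi\in(0,1)$ depending only on $a$.

\emph{Step 3: the empirical measure.} Now keep $\delta$ fixed. For each of the finitely many $\hat z\in\cK_\delta$, the measure $\frac1N\sum_i\delta_{(i/N,\hat X^i)}$ converges to $\mu[\hat z]$ in probability, by the law of large numbers. By \eqref{eq:close} and Lemma \ref{l:T}, w.h.p.\ $\dBL(\mu^N,\mu[z^N])\le C\delta$. The last assertion follows from the continuity of $\cT$ and of $z\mapsto\mu[z]$.
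\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
Let $\mathcal S_u$ be the set of solutions with initial law $\gamma_u$. It is not empty, by Lemma \ref{l:T}. If $u<u'$, Lemma \ref{l:compare} gives $z<z'$ for all $z\in\mathcal S_u$ and $z'\in\mathcal S_{u'}$. Thus, for fixed $t$, the open intervals $(\inf_{\mathcal S_u}z_t,\sup_{\mathcal S_u}z_t)$, $u\in\R$, are pairwise disjoint. Only countably many of them are nonempty. Taking the union over rational $t$, we see that $\mathcal S_u$ is a singleton for all but countably many $u$. For these $u$, Proposition \ref{p:approx} gives the convergence.
\end{proof}

\subsection{Synchronous coupling of systems with a small drift}\label{s:coupling}

From now on Condition \ref{c:bal} is also in force. Fix an integer $K\ge2$ and put
\[
\theta=\frac1{\sqrt N\log N}.
\]
For $0\le k<K$ let $X^k=(X^{k,i})_i$ solve \eqref{eq:system} with $W^i_t+k\theta t$ in place of $W^i_t$. All copies use the same graph, initial positions and Brownian motions. Define $H^k$ and $z^k$ from $X^k$ as $H$ and $z^N$ are defined from $X$. Thus $X^0=X$, and \eqref{eq:field} holds for every $k$.

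The relative entropy of the shifted $N$-dimensional Brownian motion with respect to the original one is $Nk^2\theta^2T/2$, which tends to zero. By Pinsker's inequality,
\begin{equation}\label{eq:tv}
\text{the total variation distance between the laws of $z^k$ and $z^N$ tends to }0 .
\end{equation}

For $k<l$, the gap $\Delta=X^l-X^k$ solves
\begin{equation}\label{eq:gap}
\dot\Delta^i_t=(l-k)\theta+p^i_t\Delta^i_t+q^i_t\sum_jw_{ij}\varphi^j_t\Delta^j_t,\qquad\Delta_0=0 .
\end{equation}
Here $p^i,q^i$ are as in \eqref{eq:duhamel}, and $\varphi^j_t>0$ is the mean of $\phi'$ between $X^{k,j}_t$ and $X^{l,j}_t$. The off-diagonal coefficients of this linear system are nonnegative. Hence
\begin{equation}\label{eq:seed}
\Delta^i_t\ge c\,\theta t\qquad\text{for all }i\text{ and }t .
\end{equation}

We follow the gap on a layer of vertices of intermediate degree. Let
\[
R=\eps_N^{-1/3},\qquad S=\{i:\ R\le D_i\le2R,\ \|Y^i\|\le B\}.
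\]
Since $NR^{-\alpha}\to\infty$, the law of large numbers and Proposition \ref{p:approx} give, w.h.p.,
\begin{equation}\label{eq:S}
|S|\ge NR^{-\alpha}/5,\qquad N\eta_N/|S|\le5\eps_N^{1/3}.
\end{equation}

\begin{lemma}\label{l:gap}
W.h.p.\ the following holds for all $k<l$, all $0<t_1<t_2\le T$ and all $m\ge1$. If $\min_{i\in S}\Delta^i_{t_1}\ge e^{-m}$, and if $|z^k|\le1/R$ and $|z^l|\le1/R$ on $[0,t_2]$, then
\[
t_2-t_1\le CmR^{\alpha-2}.
\]
\end{lemma}

\begin{proof}
Put $e^i_t=|H^{k,i}_t-D_iz^k_t|+|H^{l,i}_t-D_iz^l_t|$, so that $\av{e_t}\le2\eta_N$. For $i\in S$ and $t\le t_2$, both fields at $i$ are bounded by $2+e^i_t$. By \eqref{eq:lip},
\begin{equation}\label{eq:bounded}
|X^{k,i}_t|+|X^{l,i}_t|\le C\Big(1+\int_0^Te^i_sds\Big).
\end{equation}
Let $G_t$ be the set of $i\in S$ with $e^i_t+\int_0^Te^i_sds\le1$. By Markov's inequality and \eqref{eq:S}, $|G_t|\ge|S|/2$ for large $N$. For $i\in G_t$ the positions and fields of both copies lie in a fixed compact set. Hence $q^i_t\ge c$ and $\varphi^i_t\ge c$.

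Consider $\Psi_t=|S|^{-1}\sum_{i\in S}\log\Delta^i_t$. In \eqref{eq:gap} we drop the nonnegative terms that involve vertices outside $G_t$. Then we use the symmetry of $w$ and the inequality $s+s^{-1}\ge2$ to obtain
\[
\dot\Psi_t\ge-L+\frac c{|S|}\sum_{i,j\in G_t}w_{ij}\frac{\Delta^j_t}{\Delta^i_t}\ge-L+\frac c{|S|}\sum_{i,j\in G_t}w_{ij}.
\]
The definition of $\eta_N$, applied to the indicator of $G_t$, shows that the last sum is at least $R^2|G_t|^2/N-N\eta_N$. By \eqref{eq:S} and since $R\to\infty$, we get $\dot\Psi_t\ge cR^{2-\alpha}$ on $[t_1,t_2]$ for large $N$.

On the other hand $\Psi_{t_1}\ge-m$. By Jensen's inequality, \eqref{eq:bounded} and \eqref{eq:S}, also $\Psi_{t_2}\le C$. The claim follows.
\end{proof}

\subsection{The linear stage on nearly dense graphs}\label{s:linear}

In this subsection we assume that $\beta\ge(\log N)^{-M}$ for some fixed $M$. Let $\bar w_{ij}=f(\beta D_iD_j)/(N\beta)$ for all $i,j$, including $i=j$. Let $\lambda$ be the Perron eigenvalue of $\bar w$, and let $v$ be its Perron vector, normalized by $\min_iv_i=1$. The entries of $N\bar w$ lie in $[1/2,1/\beta]$ for large $N$. Therefore
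\begin{equation}\label{eq:perron}
\lambda\le1/\beta,\qquad1\le v_i\le2/\beta,\qquad\sum_jw_{ij}\le1/\beta ,
\end{equation}
where the last bound holds because $\zeta_{ij}\le1$.

\begin{lemma}\label{l:eig}
We have $\beta^\kappa\lambda\to\Lambda$.
\end{lemma}

\begin{proof}
The number $\lambda$ is the norm on $L^2(I)$ of the operator with kernel $f(\beta D^N(x)D^N(y))/\beta$. This kernel differs from $f(\beta g)/\beta$ by at most $CN^{a-1}$ in $L^1$ and by at most $1/\beta$ in $L^\infty$. The difference therefore tends to zero in $L^2$, and it suffices to consider $f(\beta g)/\beta$.

Rescale both variables by $\beta^{\alpha/2}$. The norm of this operator becomes $\beta^{-\kappa}$ times the norm of the kernel $f((xy)^{-a})$ on $L^2(0,\beta^{-\alpha/2})$. As $\beta\to0$, the latter increases to the norm on $L^2(0,\infty)$.

The substitutions $x=e^s$ and $y=e^{-t}$ turn the operator on $L^2(0,\infty)$, by unitary maps, into convolution on $L^2(\R)$ with the nonnegative function $e^{s/2}f(e^{-as})$. Its norm is the integral of this function, which equals $\Lambda$.
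\end{proof}

Put $\omega=c_0\lambda$, and define $t_N$ by
\[
e^{\omega t_N}=\frac{\sqrt N\,\beta^7}{\log N}.
\]
If $\beta^\kappa\log N\to\ell$, then Lemma \ref{l:eig} gives $t_N\to t_*$.

\begin{proposition}\label{p:linear}
W.h.p.\ the following statements hold.
\begin{enumerate}
\item $|H^{k,i}_t|\le\beta^4$ for all $k$, all $i$ and all $t\le t_N\wedge T$.
\item If $t_N\le T$, then $\min_{i\in S}\Delta^i_{t_N}\ge c\beta^9/(\log N)^2$ for all $k<l$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: averaging over the neighbors.} Let $q_0=\partial_hb(\cdot,0)$ and $\mathsf c(s)=\E[\phi'(Y_s)q_0(Y_0)]$. The function $\mathsf c$ is positive and continuous, with $\mathsf c(0)=c_0$. Since $\cA\phi'$ is bounded, It\^o's formula gives $|\mathsf c(s)-c_0|\le Cs$. Hence
\begin{equation}\label{eq:c}
c_0e^{-Cs}\le\mathsf c(s)\le c_0e^{Cs},\qquad0\le s\le T .
\end{equation}
Let $\Theta=N^{-1/2}\beta^{-1}\log N$. We claim that w.h.p., for all $i$ and all $s\le t\le T$,
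\begin{equation}\label{eq:conc}
\Big|\sum_jw_{ij}\phi(Y^j_t)\Big|\le\Theta,\qquad
\Big|\sum_jw_{ij}v_j\phi'(Y^j_t)q_0(Y^j_s)-\lambda v_i\,\mathsf c(t-s)\Big|\le N^{-1/3}.
\end{equation}
For fixed $i,s,t$, each sum has independent terms, bounded by $1/(N\beta)$ and $C/(N\beta^2)$ respectively. The means are $0$ and $(\lambda-\bar w_{ii})v_i\mathsf c(t-s)$. By Hoeffding's inequality, each bound holds with half of its right-hand side, except on an event of probability at most $2e^{-c\log^2N}$. We take a union bound over $i$ and over a time grid of mesh $N^{-20}$. By Markov's inequality, w.h.p.\ every $Y^j$ has $\frac14$-H\"older constant at most $N^2$. This extends the bounds to all times and proves the claim.

Suppose now that all fields $H^{k,i}$ are bounded by $\beta^4$ on $[0,t]$. By \eqref{eq:lip}, all pairs $(X^{k,j},H^{k,j})$ are then within $C\beta^4$ of $(Y^j,0)$ on $[0,t]$. Let $q^j$ and $\varphi^j$ be the means of $\partial_hb$ and $\phi'$ that arise when we compare two copies, or one copy with $Y$. For $s\le t$ we have
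\[
|\varphi^j_tq^j_s-\phi'(Y^j_t)q_0(Y^j_s)|\le C\beta^4 .
\]
By \eqref{eq:perron}, the sum of these errors against $w_{ij}v_j$ is at most $C\beta^2$. Together with \eqref{eq:c} and \eqref{eq:conc}, this gives
\begin{equation}\label{eq:kernel}
(\omega-C)e^{-C(t-s)}v_i\le\sum_jw_{ij}v_j\varphi^j_tq^j_s\le(\omega+C)e^{C(t-s)}v_i .
\end{equation}

\emph{Step 2: upper bound.} Comparing $X^k$ with $Y$ by \eqref{eq:duhamel}, we have
\[
H^{k,i}_t=\sum_jw_{ij}\phi(Y^j_t)+\sum_jw_{ij}\varphi^j_t\int_0^te^{\int_s^tp^j}\big(k\theta+q^j_sH^{k,j}_s\big)ds .
\]
Let $h_t=\max_{k,i}|H^{k,i}_t|/v_i$. For large $N$ we have $K\theta/\beta\le\Theta$. As long as all fields are bounded by $\beta^4$, \eqref{eq:conc} and \eqref{eq:kernel} give
\[
h_t\le C\Theta+(\omega+C)\int_0^te^{C(t-s)}h_sds .
\]
By Gronwall's inequality, $h_t\le C\Theta e^{\omega t}$. For $t\le t_N$ this yields $|H^{k,i}_t|\le C\beta^{-1}\Theta e^{\omega t_N}=C\beta^5$. Initially the fields are at most $\Theta<\beta^4$. Since $\beta\to0$, they cannot reach $\beta^4$ before time $t_N\wedge T$. This proves (1).

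\emph{Step 3: lower bound.} Fix $k<l$. Put $\theta'=\theta\beta/(2L)$, so that $\theta\ge q^j_sv_j\theta'$. Let
\[
y_t=\theta'+\min_i\frac{H^{l,i}_t-H^{k,i}_t}{v_i},
\]
which is positive by \eqref{eq:seed}. Formula \eqref{eq:duhamel} gives
\begin{equation}\label{eq:lower}
\Delta^j_t\ge\int_0^te^{-L(t-s)}q^j_sv_jy_s\,ds .
\end{equation}
Multiply by $w_{ij}\varphi^j_t$, sum over $j$, and use \eqref{eq:kernel}. For $t\le t_N$ we obtain
\[
y_t\ge\theta'+(\omega-C)\int_0^te^{-C(t-s)}y_sds .
\]
Since $\omega\to\infty$, we have $\omega-C>0$ for large $N$, and it follows that $y_t\ge c\theta'e^{\omega t}$. For $j\in S$ we have $q^j_s\ge c$ on $[0,t_N]$. Thus \eqref{eq:lower} and $\omega\le C/\beta$ give
\[
\Delta^j_{t_N}\ge c\theta'\,\frac{e^{\omega t_N}-1}\omega\ge\frac{c\beta^9}{(\log N)^2}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s:proof}

Take $M=4/(\chi(2-\alpha))$, with $\chi$ from Proposition \ref{p:approx}. Then $R^{\alpha-2}=\rho_N^{4/(3M)}$ and $M\kappa>1$. By passing to subsequences, we may assume that one of the following cases holds for all $N$:
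\[
\text{(A)}\quad\beta\ge(\log N)^{-M},\qquad\qquad\text{(B)}\quad\beta<(\log N)^{-M}.
\]
In case (A), $t_N$ is the time defined in Section \ref{s:linear}. In case (B) we have $t_*=0$, and we put $t_N=1/\log N$. In both cases $t_N\to t_*$.

\emph{Step 1: no escape before $t_*$.} In case (A), Proposition \ref{p:linear}(1) and \eqref{eq:field} give, w.h.p.,
\begin{equation}\label{eq:small}
|z^N_t|\le\beta^4+\eta_N\le2\eps_N\qquad\text{for }t\le t_N\wedge T .
\end{equation}
If $t_*=\infty$, this and Proposition \ref{p:approx} prove the theorem. From now on let $t_*<\infty$. Enlarging $T$, we may assume $T\ge t_*+1$.

\emph{Step 2: $|z^N|$ reaches the level $1/R$.} We claim that w.h.p.\ $\min_{i\in S}\Delta^i_{t_N}\ge e^{-m}$ for all $k<l$, with some $m=m_N\ge1$ such that $mR^{\alpha-2}\to0$.
\begin{itemize}
\item In case (A), Proposition \ref{p:linear}(2) allows $m=C\log\log N$. Since $\ell<\infty$, we have $\rho_N\le C(\log N)^{-1/\kappa}$, and so $mR^{\alpha-2}\to0$.
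\item In case (B), \eqref{eq:seed} allows $m=\log N$. Here $\rho_N\le2(\log N)^{-M}$, and so $mR^{\alpha-2}\le C(\log N)^{-1/3}$.
\end{itemize}
Fix $\delta\in(0,\delta_0/4)$, with $\delta_0\le1/2$ from Lemma \ref{l:escape}. Let $E_k$ be the event that $|z^k|\le1/R$ on $[0,t_*+\delta]$. By Lemma \ref{l:gap}, w.h.p.\ at most one of the events $E_0,\dots,E_{K-1}$ occurs. By \eqref{eq:tv}, $\P(E_k)=\P(E_0)+o(1)$. Hence $\limsup_N\P(E_0)\le1/K$. Since $K$ is arbitrary, $\P(E_0)\to0$.

\emph{Step 3: $|z^N|$ reaches a fixed level.} Put $r=1/R=\eps_N^{1/3}$. Since $(\cT z^N)_0=0$, w.h.p.\ $|z^N_0|\le\eps_N<r$. By Step 2, the first time $\tau$ at which $|z^N|=r$ satisfies $\tau\le t_*+\delta$ w.h.p.

In case (A), \eqref{eq:small} gives $\int_0^\tau|z^N|\le2T\eps_N+2\delta r\le\delta_0r$ for large $N$. In case (B), $\int_0^\tau|z^N|\le\delta r$. In both cases $\operatorname{osc}(z^N-\cT z^N)\le2\eps_N\le r/4$. So Lemma \ref{l:escape} applies with $t_1=\tau$. For every small fixed $r'>0$, w.h.p.
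\begin{equation}\label{eq:reach}
\max\big\{|z^N_t|:\ t\le t_*+\delta+C_0(r')^{2-\alpha}\big\}\ge r'.
\end{equation}

\emph{Step 4: identification of the limit.} Let $(z,\mu[z])$ be a limit in law of $(z^N,\mu^N)$. By Proposition \ref{p:approx}, $z$ is almost surely a solution. By Step 1 it vanishes on $[0,t_*]$; this is trivial if $t_*=0$. Property \eqref{eq:reach} defines a closed subset of $\cC$, so $z$ has it almost surely for all small rational $\delta$ and $r'$. Hence $z$ does not vanish identically on any interval $[0,t]$ with $t>t_*$. By Theorem \ref{t:class}, $z\in\{z^{+,t_*},z^{-,t_*}\}$. This proves \eqref{eq:main}.

For symmetric data, $(X^i)_i$ and $(-X^i)_i$ have the same conditional law given $\cG_N$. The measures $\mu[z^{+,t_*}]$ and $\mu[z^{-,t_*}]$ are distinct and are mirror images of each other. So small balls of equal radius around them have the same conditional probability of containing $\mu^N$. By \eqref{eq:main}, the sum of these two conditional probabilities tends to one in probability. Each therefore tends to $1/2$. \qed

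\subsection{Slowly diverging degrees}\label{s:slow}

We now prove Theorem \ref{t:slow}, whose assumptions are in force. The main step concerns bounded average degree, so in the next lemma we drop the requirement $N\beta_N\to\infty$.

\begin{lemma}\label{l:tree}
If $N\beta_N\to d\in(0,\infty)$, then $\av{\phi(X_T)}\to0$ in probability.
\end{lemma}

\begin{proof}
We use the local limit of rank-one inhomogeneous random graphs \cite[Chapter 3]{vdH}. For every $n$ and every bounded function of the ball of radius $n$, its average over the vertices of $\cG_N$ converges in probability to its expectation at the root of the following tree. The root has $\mathsf n_0$ children, and every other vertex independently has a number of children distributed as $\mathsf n$. Both variables are Poisson with random parameter $d\bar DD(x)$. The label $x$ is uniform for $\mathsf n_0$, and has density $D/\bar D$ for $\mathsf n$. Thus $\E\mathsf n_0<\infty$ and, since $a<2/3$,
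\begin{equation}\label{eq:half}
\E\sqrt{\mathsf n}\le\sqrt{d/\bar D}\int_ID^{3/2}<\infty .
\end{equation}

\emph{Step 1: extremal boundary conditions.} Fix $n$ and a vertex $i$. Solve \eqref{eq:system} on the vertices at distance less than $n$ from $i$, with $\phi(X^j)$ replaced by $+1$ for the vertices $j$ at distance $n$. Let $X^{i,+}$ be the resulting path of $i$, and define $X^{i,-}$ in the same way with $-1$. By cooperativity, $X^{i,-}\le X^i\le X^{i,+}$.

Given the graph, $X^{i,+}$ and $X^{j,+}$ are independent when $i$ and $j$ are at distance more than $2n$. By local convergence, this holds for all but a vanishing proportion of the pairs. The conditional mean of $\phi(X^{i,+}_T)$ is a function of the ball of radius $n$, and it depends continuously on $N\beta_N$. Hence $\frac1N\sum_i\phi(X^{i,\pm}_T)$ converges in probability to the corresponding expectation $m_n^\pm$ at the root of the tree. By symmetry $m^-_n=-m^+_n$. It remains to show that $m_n^+-m_n^-\to0$ as $n\to\infty$.

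\emph{Step 2: a recursion on the tree.} Consider the tree in which the root also has offspring law $\mathsf n$. Freeze generation $n\ge1$ at $\pm1$ as above, and add $e_t/d$ to the field of the root, where $e\in\cC$ and $\|e\|\le1$. Let $Q^\pm_n(\cdot\,|\,e)$ be the law of the path of the root, averaged over the tree. Since $\tilde b$ is bounded, this law is equivalent to the law of $Y$, by Girsanov's theorem.

Let $\mathsf h(P,Q)=(\int(\sqrt{dP}-\sqrt{dQ})^2)^{1/2}$ be the Hellinger distance. For every integer $k\ge1$ and every measurable $F$,
\begin{equation}\label{eq:hell}
\Big|\int F\,d(P^{\otimes k}-Q^{\otimes k})\Big|\le\sqrt k\;\mathsf h(P,Q)\big(\|F\|_{L^2(P^{\otimes k})}+\|F\|_{L^2(Q^{\otimes k})}\big).
\end{equation}
This follows from the Cauchy--Schwarz inequality and the subadditivity of $\mathsf h^2$ under products. Let $h_n(t)$ be the supremum over $e$ of the Hellinger distance between the restrictions of $Q_n^+(\cdot\,|\,e)$ and $Q_n^-(\cdot\,|\,e)$ to paths on $[0,t]$. The function $h_n$ is nondecreasing and bounded by $\sqrt2$.

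Now freeze generation $n+1$. Let $\E^\pm$ refer to the modified system in which the root has drift $b(\cdot,0)$. The root then follows $Y$, driven by its own Brownian motion $W$, independently of the tree and of all other data. Given $Y$ and the number $\mathsf n$ of children, the paths $X^1,\dots,X^{\mathsf n}$ of the children are i.i.d.\ with law $Q_n^\pm(\cdot\,|\,\phi(Y))$. Put
\[
J_t=\tilde b\Big(Y_t,\frac1d\Big(e_t+\sum_{k\le\mathsf n}\phi(X^k_t)\Big)\Big),\qquad
Z_t=\exp\Big(\int_0^tJ_sdW_s-\frac12\int_0^tJ_s^2ds\Big).
\]
The laws of $(\mathsf n,Y,X^1,\dots,X^{\mathsf n})$ for the two signs are equivalent. So $Z_t$ is the same functional of these paths on $[0,t]$ for both signs. Since $J$ is bounded, $\E^\pm[Z_t^4+Z_t^{-2}\,|\,\mathsf n]\le C$.

By Girsanov's theorem and the stochastic Fubini theorem, the density of $Q^\pm_{n+1}(\cdot\,|\,e)$ on $[0,t]$ with respect to the law of $Y$ is
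\[
\varrho^\pm_t=\E^\pm[Z_t\,|\,Y]=1+\int_0^t\E^\pm[J_sZ_s\,|\,Y]\,dW_s .
\]
Apply \eqref{eq:hell} to $F=J_sZ_s$, conditionally on $Y$ and $\mathsf n$. Minkowski's and Jensen's inequalities then give
\[
\big\|\E^+[J_sZ_s\,|\,Y]-\E^-[J_sZ_s\,|\,Y]\big\|_{L^4}\le C\,\E\sqrt{\mathsf n}\;h_n(s).
\]
By the Burkholder--Davis--Gundy inequality,
\[
\|\varrho^+_t-\varrho^-_t\|_{L^4}^2\le C(\E\sqrt{\mathsf n})^2\int_0^th_n(s)^2ds .
\]
The squared Hellinger distance is at most $\E[(\varrho^+_t-\varrho^-_t)^2/\varrho^+_t]\le\|\varrho^+_t-\varrho^-_t\|^2_{L^4}\|1/\varrho^+_t\|_{L^2}$. The last factor is at most $C$, by Jensen's inequality. All constants are independent of $e$ and $n$, so
\begin{equation}\label{eq:rec}
h_{n+1}(t)^2\le C(\E\sqrt{\mathsf n})^2\int_0^th_n(s)^2ds .
\end{equation}

By \eqref{eq:half} and iteration of \eqref{eq:rec}, $h_n(T)\to0$. Finally, apply the same estimate once more at the actual root, with $\mathsf n_0$ in place of $\mathsf n$ and $e=0$. It gives $m^+_{n+1}-m^-_{n+1}\le C\,\E\sqrt{\mathsf n_0}\,h_n(T)\to0$.
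\end{proof}

\begin{proof}[Proof of Theorem \ref{t:slow}]
Lemma \ref{l:tree} and a subsequence argument show that, for each fixed $d\ge1$, the quantity $\E|\av{\phi(X_T)}|$ tends to zero uniformly over $1\le N\beta\le d$. By a diagonal argument, there is $d_N^*\to\infty$ such that it tends to zero uniformly over $1\le N\beta\le d^*_N$.

Let $N\beta_N\le d_N^*$ be understood as in the statement, that is $N\beta_N\le d_N^*$, and let $\mu[z]$ be a limit in law of $\mu^N$, as in Proposition \ref{p:approx}. Then $z$ is almost surely a solution, and $\int_I\E[\phi(X^{x,z}_T)]dx=0$, where the expectation is taken for fixed $z$. If $z\not\equiv0$ on $[0,T]$, then $z$ has one sign by Theorem \ref{t:class}. By \eqref{eq:duhamel}, $X^{x,z}_T-Y_T$ then has that sign strictly for all $x$, and the integral is not zero. Hence $z\equiv0$.
\end{proof}

\end{document}
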